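\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\ch}{char}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Universally defining $S$-integers with a quaternion norm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eisentr\"ager and Morrison that
the complement of a ring of $S$-integers in a global function field of
odd characteristic is diophantine. The argument applies textbook facts
about quaternion algebras to one explicit norm equation, and it
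dispenses with Poonen's uniform definition of semilocal rings. The same
equation yields their theorems on non-squares and non-norms for all
global fields of characteristic $\neq 2$.
\end{abstract}

\maketitle

\section{Introduction}

By the negative solution of Hilbert's Tenth Problem \cite{Mat70}, no
algorithm can tell which polynomial equations are solvable in $\ZZ$.
Attempts to carry this result over to $\QQ$ and to other global fields
lead one to ask which subsets of such a field can be described by
polynomial equations.

\begin{defn}
A subset of $K^m$, where $K$ is a field, is \emph{diophantine over $K$}
if it is the projection to $K^m$ of the set of zeros in $K^{m+n}$ of a
polynomial with coefficients in $K$. It is \emph{universally definable}
if its complement is diophantine.
\end{defn}

J.~Robinson \cite{Rob49} found a first-order definition of $\ZZ$ in
$\QQ$, and Rumely \cite{Rum80} treated arbitrary global fields. Using
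quaternion algebras, Poonen \cite{Poo09} brought the definition of $\ZZ$
to the form $\forall\exists$, and Koenigsmann \cite{Koe16} made it
universal. Park \cite{Par13} did the same for rings of integers of
number fields. The function field case is the main theorem of
Eisentr\"ager and Morrison \cite{EM18}, which we reprove in
Section~\ref{sec:main}:

\begin{thm}\label{main}
Suppose that $K$ is a global function field with $\ch(K)\neq2$. For
every nonempty finite set $S$ of primes of $K$, the set
$K\setminus\OO_S$ is diophantine over $K$. That is, $\OO_S$ is
universally definable in $K$.
\end{thm}

Here $\OO_S$ is the ring of elements of $K$ with no pole outside $S$.

The proof in \cite{EM18} sorts the primes by their Frobenius elements in
a biquadratic extension, and it produces auxiliary elements from ray
class groups and the Chebotarev density theorem. Daans
\cite{Daa21,Daa24} found a much shorter argument, which covers all
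global fields and is the simplest earlier proof known to us. He replaced
the sorting of primes by a parity argument: a quaternion algebra that
ramifies at an odd number of primes of $S$ must also ramify outside $S$.
Further proofs are due to Sun \cite{Sun26a} and Hu \cite{Hu26}. All of
these control the ramified primes by Poonen's device of adding the
traces of two quaternions of norm one. To show that enough elements are
such sums, one counts over the residue fields and then approximates
(\cite{Poo09}, \cite[Proposition 2.9]{Dit18}). What comes out is a
semilocal ring, and a second construction is needed to pass from this
ring to its radical.

Recent preprints obtain stronger conclusions by heavier methods. Sun
\cite{Sun26b} needs only three unknowns in Theorem~\ref{main}, using
descent on elliptic curves and a rank one theorem. Pasten and Vidaux
\cite{PV26} show that $\FF_q[t]$ itself is diophantine over $\FF_q(t)$,
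and Bhargava and Burungale \cite{BB26} show this for $\ZZ$ in $\QQ$.

We keep the parity argument of Daans and remove the rest: there are no
semilocal rings to define, no sums of traces, no counting over residue
fields, and no passage to the radical. Fix $\qq\in S$ and $t\in\OO_S$
with a pole of odd order at $\qq$. We show that $x\notin\OO_S$ exactly
when
\begin{equation}\label{eq:intro}
\Bigl(\frac1{ab}-a-b\Bigr)\bigl(1-ay_1^2-by_2^2+aby_3^2\bigr)=(x^2+t)^2
\end{equation}
has a solution in $K$ for which $\qq$ is the only prime of $S$ ramified
in the quaternion algebra with parameters $a,b$. Both factors on the
left are reduced norms, and at a ramified prime the terms of a reduced
norm cannot cancel. The left side therefore has a pole at every ramified
prime. For the converse we arrange that the first factor has
\emph{simple} poles at the ramified primes. Solving \eqref{eq:intro}
then comes down to the fact that a uniformizer is not a square. The side
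condition at $S$ is shown to be diophantine with the same norm equation.

Two further ideas have precedents. For one fixed algebra, Eisentr\"ager
\cite{Eis05} defined integrality at a prime using the traces of
quaternions whose norm is a uniformizer at the ramified primes. Daans
\cite[\S5]{Daa24} uses a rational function of $a$ and $b$ with poles at
ramified primes, which he feeds into Poonen's semilocal ring. The new
step here is to take the inverse of such a function as the prescribed
norm, so that Eisentr\"ager's construction works uniformly in $a$ and
$b$.

Section~\ref{sec:more}, which is not needed for Theorem~\ref{main},
derives the other two theorems of \cite{EM18} from the same equation.
The first of them is originally due to Poonen \cite{Poo09b}.

\begin{thm}\label{nonsq}
The non-squares of a global field $K$ with $\ch(K)\neq2$ form a
diophantine set.
\end{thm}

\begin{thm}\label{nonnorm}
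In a global field $K$ with $\ch(K)\neq2$, the pairs
$(x,y)\in K^\times\times K^\times$ for which $x$ is not a norm from
$K(\sqrt y)$ form a diophantine set.
\end{thm}

\section{Quaternion algebras over global fields}\label{sec:background}

\subsection{Notation and conventions}
Let $K$ be a global field with $\ch(K)\neq2$, and let $K_\pp$ be its
completion at a prime $\pp$. A finite prime $\pp$ has a normalized
valuation $v_\pp$ and a residue field $\FF_\pp$, and we identify $\pp$
with the set $\{x\in K: v_\pp(x)>0\}$. We call $\pp$ \emph{odd} if it is
finite and $|\FF_\pp|$ is odd. In the setting of Theorem~\ref{main} all
primes are odd. At an odd prime, Hensel's lemma shows that $1+u$ is a
nonzero square in $K_\pp$ whenever $v_\pp(u)>0$.

Any set defined by an existential formula with coefficients in $K$ is
diophantine. Indeed, $f\neq0$ means $\exists u\,(fu=1)$, the disjunction
of $f=0$ and $g=0$ means $fg=0$, and their conjunction means
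$f^2-dg^2=0$ for a fixed non-square $d$.

For $a,b\in K^\times$, let $H_{a,b}$ be the quaternion algebra generated
by $\alpha,\beta$ with $\alpha^2=a$, $\beta^2=b$ and
$\alpha\beta=-\beta\alpha$. In the basis $1,\alpha,\beta,\alpha\beta$
its reduced norm is
\[
N_{a,b}(y_0,y_1,y_2,y_3)=y_0^2-ay_1^2-by_2^2+aby_3^2 .
\]
Let $\Delta_{a,b}$ be the set of primes at which $H_{a,b}$ ramifies.
Thus $\pp\in\Delta_{a,b}$ means that $N_{a,b}$ has no nontrivial zero
over $K_\pp$. This depends only on the classes of $a$ and $b$ in
$K_\pp^\times/K_\pp^{\times2}$.

\subsection{Local and global facts}
Everything in this subsection is classical.

\begin{lem}\label{local}
Let $\pp\in\Delta_{a,b}$ be odd.
\begin{enumerate}
\item At least one of $v_\pp(a)$ and $v_\pp(b)$ is odd.
\item For every nonzero $y\in K^4$,
\[
v_\pp(N_{a,b}(y))=
\min\{v_\pp(y_0^2),\,v_\pp(ay_1^2),\,v_\pp(by_2^2),\,v_\pp(aby_3^2)\}.
\]
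\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise we may scale $a$ and $b$ by squares to make them units.
Then $y_0^2-ay_1^2-by_2^2$ has a nontrivial zero over the finite field
$\FF_\pp$. It lifts to $K_\pp$ by Hensel's lemma, contrary to
$\pp\in\Delta_{a,b}$.

(2) Put $n=N_{a,b}(y)$, and let $cy_i^2$ be a term of least valuation in
this sum. If $v_\pp(n)>v_\pp(cy_i^2)$, then $1-n/(cy_i^2)=r^2$ with
$r\in K_\pp^\times$. Replacing $y_i$ by $ry_i$ gives a nontrivial zero
of $N_{a,b}$ over $K_\pp$, again a contradiction.
\end{proof}

The global input is Hilbert reciprocity with its converse, together with
the local--global principle for quadratic subfields. Both are also used
in the quaternionic proofs cited above.

\begin{thm}[{\cite[Main Theorem 14.6.1, Proposition 14.6.7]{Voi21}}]
\label{global}
\leavevmode
\begin{enumerate}
\item The ramification sets of quaternion algebras over $K$ are exactly
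the finite sets of noncomplex primes that have even cardinality.
\item A quadratic field extension $K(\sqrt c)$ embeds in a quaternion
algebra $H$ over $K$ if and only if $c$ is a non-square in $K_\pp$ for
every prime $\pp$ at which $H$ ramifies.
\end{enumerate}
\end{thm}

Given an embedding as in (2), the image of $\sqrt c$ has reduced trace
$0$ and reduced norm $-c$. Moreover $H\cong H_{c,b}$ for some
$b\in K^\times$, by the Skolem--Noether theorem.

\section{The complement of the $S$-integers is diophantine}
\label{sec:main}

\subsection{Detecting ramified primes with a norm equation}

\begin{defn}
For $a,b\in K^\times$, put $h_{a,b}=\dfrac1{ab}-a-b$ and
\[
M_{a,b}=\{z\in K:\ h_{a,b}\cdot N_{a,b}(z,y_1,y_2,y_3)=1
\text{ for some }y_1,y_2,y_3\in K\}.
\]
\end{defn}

The relation $z\in M_{a,b}$ is diophantine in the three variables
$a,b,z$.

\begin{prop}\label{sound}
For all $a,b\in K^\times$ and every odd $\pp\in\Delta_{a,b}$, we have
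$M_{a,b}\subseteq\pp$.
\end{prop}

\begin{proof}
Since $h_{a,b}=N_{a,b}(0,1,1,\frac1{ab})$, Lemma~\ref{local}(2) gives
\begin{equation}\label{eq:h}
v_\pp(h_{a,b})=\min\{v_\pp(a),\ v_\pp(b),\ -v_\pp(a)-v_\pp(b)\}.
\end{equation}
These three integers have sum zero, and by Lemma~\ref{local}(1) they are
not all zero. Hence $v_\pp(h_{a,b})<0$. For $z\in M_{a,b}$, a second
application of Lemma~\ref{local}(2) gives
$2v_\pp(z)\geq v_\pp(1/h_{a,b})>0$.
\end{proof}

\begin{prop}\label{complete}
Let $T$ be a nonempty finite set of odd primes with $|T|$ even. There
are $a,b\in K^\times$, with $v_\pp(a)=0$ and $v_\pp(b)=1$ for all
$\pp\in T$, such that
\[
\Delta_{a,b}=T\qquad\text{and}\qquad M_{a,b}=\bigcap_{\pp\in T}\pp .
\]
\end{prop}

\begin{proof}
By weak approximation, choose $a\in K^\times$ that is a unit with
non-square residue at each $\pp\in T$. By Theorem~\ref{global}, some
quaternion algebra ramifies exactly at $T$, and it contains
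$K(\sqrt a)$. So $\Delta_{a,b}=T$ for some $b$. By
Lemma~\ref{local}(1), $v_\pp(b)$ is odd for each $\pp\in T$. Using weak
approximation again, multiply $b$ by a square so that all these
valuations equal $1$. By \eqref{eq:h}, we now have $v_\pp(h_{a,b})=-1$
for each $\pp\in T$.

Let $z\in\bigcap_{\pp\in T}\pp$. Then $c=z^2-1/h_{a,b}$ has valuation
$1$ at each $\pp\in T$, so it is a non-square in each of these
completions, and hence in $K$. By Theorem~\ref{global}(2), $K(\sqrt c)$
embeds in $H_{a,b}$. Thus $N_{a,b}(0,y_1,y_2,y_3)=-c$ for some
$y_1,y_2,y_3\in K$, and
\[
N_{a,b}(z,y_1,y_2,y_3)=z^2-c=1/h_{a,b}.
\]
So $z\in M_{a,b}$. The opposite inclusion is Proposition~\ref{sound}.
\end{proof}

\subsection{Prescribing the ramification in $S$}
For the rest of this section, $K$ and $S$ are as in Theorem~\ref{main}.
Fix $\qq\in S$ and put
\begin{equation}\label{eq:Phi}
\Phi=\bigl\{(a,b)\in K^\times\times K^\times:
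\Delta_{a,b}\cap S=\{\qq\}\bigr\}.
\end{equation}

\begin{lem}\label{Phi}
The set $\Phi$ is diophantine over $K$.
\end{lem}

\begin{proof}
Choose a finite set of primes $T\supseteq S$ with $|T|$ even. The set
$U=1+\bigcap_{\pp\in T}\pp$ is diophantine by
Proposition~\ref{complete}. It is the kernel of the homomorphism
\[
K^\times\longrightarrow\prod_{\pp\in T}K^\times/(1+\pp)
\cong\prod_{\pp\in T}(\ZZ\times\FF_\pp^\times),
\]
so $K^\times/U$ is finitely generated. Hence the diophantine group
$G=K^{\times2}U$ has finite index in $K^\times$. Its elements are
squares in $K_\pp$ for all $\pp\in S$. Therefore $\Phi$ is a union of
some of the finitely many diophantine sets $aG\times bG$.
\end{proof}

A similar argument with square classes is used for dyadic primes in
\cite[\S4.2]{EM18}.

\subsection{Proof of the main theorem}
By the Riemann--Roch theorem, for every large $n$ there is an element of
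$K$ with pole divisor $n\qq$. So we may fix $t\in\OO_S$ with $v_\qq(t)$
negative and odd. For every $x\in K$ we have $v_\qq(x^2)\neq v_\qq(t)$.
Consequently,
\begin{equation}\label{eq:t}
\text{$x^2+t$ has a pole at $\qq$, and outside $S$ it has poles at the
same primes as $x$.}
\end{equation}
In particular $x^2+t\neq0$.

\begin{thm}\label{formula}
For every $x\in K$,
\[
x\notin\OO_S\iff
\frac1{x^2+t}\in M_{a,b}\ \text{ for some }(a,b)\in\Phi .
\]
\end{thm}

\begin{proof}
Suppose that $(a,b)\in\Phi$ and $1/(x^2+t)\in M_{a,b}$. The set
$\Delta_{a,b}$ has even cardinality and exactly one element in $S$, so
it contains a prime $\pp\notin S$. By Proposition~\ref{sound}, $x^2+t$
has a pole at $\pp$. By \eqref{eq:t}, so does $x$.

Conversely, suppose that $x$ has a pole at a prime $\pp\notin S$.
Proposition~\ref{complete} with $T=\{\pp,\qq\}$ gives $(a,b)\in\Phi$
with $M_{a,b}=\pp\cap\qq$. This set contains $1/(x^2+t)$ by
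\eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{Phi} and the definition of $M_{a,b}$, the right side of
the equivalence in Theorem~\ref{formula} is a diophantine condition on
$x$.
\end{proof}

Multiplying the equation for $1/(x^2+t)\in M_{a,b}$ by $(x^2+t)^2$ and
rescaling the $y_i$ puts it in the form \eqref{eq:intro}.

\section{Non-squares and non-norms from the same equation}
\label{sec:more}

In this section $K$ is any global field with $\ch(K)\neq2$. Fix an odd
prime $\qq$ and an element $t$ with $v_\qq(t)=-1$. Let $S$ be a finite
set of primes that contains the poles of $t$ and every prime that is not
odd. Then \eqref{eq:t} still holds. Define $\Phi$ by \eqref{eq:Phi}.

\begin{lem}\label{Phi2}
For each $S_0\subseteq S$, the set of pairs $(a,b)$ with
$\Delta_{a,b}\cap S=S_0$ is diophantine over $K$. In particular, $\Phi$
is diophantine.
\end{lem}

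\begin{proof}
As in Lemma~\ref{Phi}, it suffices to find a diophantine subgroup of
finite index in $K^\times$ whose elements are squares at all $\pp\in S$.
For function fields this was done there. For number fields, each group
$K^\times\cap K_\pp^{\times2}$ has finite index, so we need only check
that it is diophantine. This is trivial for complex $\pp$.

For finite $\pp$ the group equals $K^{\times2}(1+4\pp)$, by Hensel's
lemma and the density of $K$ in $K_\pp$. It is diophantine because the
valuation ring of a fixed finite prime is diophantine
\cite[Theorem 3.1]{Eis05}.

For real $\pp$, choose $a$ negative at $\pp$ and positive at the other
real primes. By the Hasse--Schilling theorem \cite[\S14.7]{Voi21}, the
nonzero reduced norms of a quaternion algebra are the elements of
$K^\times$ that are positive at its ramified real primes. So our group
is the set of nonzero values of $N_{a,a}$.
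\end{proof}

\begin{rmk}
For a number field, the proof of Theorem~\ref{formula} now shows without
change that the elements with a pole outside $S$ form a diophantine set.
Taking the union with the sets $\{x\in K^\times:1/x\in\pp\}$ for the
finite primes $\pp\in S$ recovers the theorems of Koenigsmann and Park.
\end{rmk}

As in \cite{Koe16} and \cite{EM18}, we now test square classes at a
varying prime. For $(a,b)\in\Phi$, put
\[
G_{a,b}=\Bigl\{r^2\Bigl(1+\frac1u\Bigr):\ r,u\in K^\times,\
\frac1{u^2+t}\in M_{a,b}\Bigr\}.
\]
The relation $g\in G_{a,b}$ is diophantine in $a,b,g$.

\begin{lem}\label{G}
\leavevmode
\begin{enumerate}
\item For each $(a,b)\in\Phi$ there is $\pp\in\Delta_{a,b}$ with
$G_{a,b}\subseteq K_\pp^{\times2}$.
\item For each $\pp\notin S$ there is $(a,b)\in\Phi$ with
$\pp\in\Delta_{a,b}$, $v_\pp(a)=0$, $v_\pp(b)=1$ and
$G_{a,b}=K^\times\cap K_\pp^{\times2}$.
\end{enumerate}
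\end{lem}

\begin{proof}
(1) By parity there is $\pp\in\Delta_{a,b}\setminus S$. By
Proposition~\ref{sound} and \eqref{eq:t}, each $u$ allowed in the
definition of $G_{a,b}$ has a pole at $\pp$. Hence
$1+1/u\in K_\pp^{\times2}$.

(2) Apply Proposition~\ref{complete} to $\{\pp,\qq\}$. By \eqref{eq:t},
the allowed $u$ are exactly those with a pole at $\pp$, so
$G_{a,b}\subseteq K_\pp^{\times2}$. Given
$g\in K^\times\cap K_\pp^{\times2}$, choose $r\in K^\times$ close to a
square root of $g$ in $K_\pp$, with $r^2\neq g$. Then $g/r^2=1+1/u$ for
such a $u$.
\end{proof}

\subsection{Non-squares}

\begin{proof}[Proof of Theorem~\ref{nonsq}]
We claim that $x\in K^\times$ is a non-square if and only if
$x\in aG_{a,b}$ for some $(a,b)\in\Phi$. The condition is sufficient by
Lemma~\ref{G}(1), since $a$ is a non-square at every prime of
$\Delta_{a,b}$. Conversely, a non-square $x$ remains a non-square in
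infinitely many completions \cite[65:15]{OMe63}. So it is a non-square
unit at some $\pp\notin S$. Take $(a,b)$ from Lemma~\ref{G}(2). Then $a$
is also a non-square unit at $\pp$, so $x/a\in G_{a,b}$.
\end{proof}

\subsection{Non-norms}
Recall that the Hilbert symbol $(a,b)_\pp$ equals $-1$ if
$\pp\in\Delta_{a,b}$ and $1$ otherwise. It is symmetric and
bimultiplicative, and it equals $1$ exactly when $b=r^2-as^2$ for some
$r,s\in K_\pp$.

\begin{proof}[Proof of Theorem~\ref{nonnorm}]
By the Hasse norm theorem, $x$ fails to be a norm from $K(\sqrt y)$
exactly when $\Delta_{x,y}\neq\emptyset$. The pairs $(x,y)$, $(y,x)$ and
$(-xy,x)$ have the same Hilbert symbols. We claim that
$\Delta_{x,y}\neq\emptyset$ if and only if either
$\Delta_{x,y}\cap S\neq\emptyset$, or one of these three pairs
$(x',y')$ satisfies
\begin{equation}\label{eq:nonnorm}
x'\in aG_{a,b}\quad\text{and}\quad y'\in b(r^2-as^2)G_{a,b}
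\qquad\text{for some }(a,b)\in\Phi,\ r,s\in K.
\end{equation}
Both alternatives are diophantine by Lemma~\ref{Phi2}, so the claim
implies the theorem.

If \eqref{eq:nonnorm} holds, then $(x',y')_\pp=(a,b)_\pp=-1$ at the
prime given by Lemma~\ref{G}(1). Conversely, let
$\pp\in\Delta_{x,y}\setminus S$ and take $(a,b)$ from Lemma~\ref{G}(2).
One of the three pairs has $v_\pp(x')$ even. Then $x'$ and $a$ are
non-squares of even valuation in $K_\pp$, so $x'/a\in G_{a,b}$. By
Lemma~\ref{local}(1), $v_\pp(y')$ is odd. Hence $v_\pp(a)$ and
$v_\pp(y'/b)$ are both even, and the same lemma gives $(a,y'/b)_\pp=1$.
Write $y'/b=r_0^2-as_0^2$ with $r_0,s_0\in K_\pp$. For $r,s\in K$ close
enough to $r_0,s_0$, the quotient $y'/\bigl(b(r^2-as^2)\bigr)$ lies in
$1+\pp\subseteq G_{a,b}$. This gives \eqref{eq:nonnorm}.
\end{proof}

\end{document}
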